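\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{predl}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\bp}{\boxplus}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent\underline{\em Proof:}\quad}
\newcommand{\qed}{\ $\blacksquare$}

\begin{document}

\begin{center}
{\Large Root bounds for the multivariate finite free convolution}\\[3mm]
{\Large and two conjectures of Leake and Ryder}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

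\begin{abstract}
We study the set $\Ab(f)$ of points above the roots of a real stable polynomial $f$ under
the finite free additive convolution. Leake and Ryder conjectured that
$\Ab(p\bp r)+\Ab(q\bp r)\subseteq\Ab(p\bp q\bp r)+\Ab(r)$ for all real stable $p,q,r$ of
multidegree at most $\ga$. We prove this for arbitrary real stable $p$ and $q$, in any number
of variables, when $r$ is a product of univariate polynomials. The proof gives a necessary and
sufficient condition for every bound of this shape with factorized test polynomials: the bound
holds for all $p,q$ as soon as it holds for monomials. For general $r$ we show that the
conjecture is true in one variable and for $\ga=(1,1)$, and false for every other $\ga$.
We also settle their conjecture that every valid $4$-tuple of root indices comes from a Horn
triple. In degree $n$ it fails exactly for index sets of size $2\le k\le n-2$.
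\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Finite free probability lies between the geometry of polynomials and random matrix theory.
Its basic operation is the additive convolution $\bp$ of polynomials of degree at most $n$.
Walsh \cite{Walsh} proved that it preserves real-rootedness. Marcus, Spielman and Srivastava
\cite{MSS} identified it with the expected characteristic polynomial of a sum of randomly
rotated matrices, and proved a bound for its largest root $\la_1$. Such bounds drive the
method of interlacing families, for instance in the construction of bipartite Ramanujan graphs
of all sizes \cite{MSS4}.

Leake and Ryder \cite{LR} recognized the bound of \cite{MSS} as the case
$r=x^{n-1}(x-n\alpha)$ of the submodularity inequality
\begin{equation}\label{uni}
\la_1(p\bp q\bp r)+\la_1(r)\le\la_1(p\bp r)+\la_1(q\bp r)\,,
\end{equation}
which they proved for all real-rooted $p,q,r$ of degree $n$. We call $r$ the test polynomial.
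Further univariate inequalities were found recently, among them the finite free information
inequalities \cite{GSS} and the comparison of $(p\bp q)^2$ with $p^2\bp q^2$ \cite{KSY}.

Some applications, such as the Kadison--Singer problem \cite{MSS2}, require real stable
polynomials in several variables. The largest root is then replaced by the convex set $\Ab(f)$
of points above the roots. Leake and Ryder single out the effect of the multivariate
convolution on roots as a central open question, and they conjecture
\cite[Conjecture 3.5]{LR} that (\ref{uni}) extends to
\begin{equation}\label{conj}
\Ab(p\bp r)+\Ab(q\bp r)\ \subseteq\ \Ab(p\bp q\bp r)+\Ab(r)
\end{equation}
for all real stable $p,q,r$ of multidegree at most $\ga$. In the same paper they refute a
different statement about potentials, and leave (\ref{conj}) open. They also report an
unpublished multivariate analogue of the bound of \cite{MSS}, due to Br\"and\'en and Marcus.
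We have not seen that work, and it may overlap with Example \ref{exU} below.

A second group of conjectures in \cite{LR} concerns interior roots in one variable. The roots
of $p$, $q$ and $p\bp q$ satisfy all Horn inequalities, by the Helton--Vinnikov theorem
\cite{HV,Gur,LR}. Conjecture 2.4 of \cite{LR} is a converse: every valid inequality of the
type (\ref{uni}) between sums of roots should come from a Horn triple.

We obtain the following results.
\begin{itemize}
\item For factorized test polynomials $r,s,t$, the bound
$\Ab(p\bp r)+\Ab(q\bp s)\subseteq\Ab(p\bp q\bp t)$ holds for all real stable $p,q$ if and only
if finitely many explicit inequalities hold for the largest roots of derivatives
(Theorem \ref{th1}). In particular, (\ref{conj}) is true for every factorized $r$
(Corollary \ref{cor1}).

\item For unrestricted $r$, the inclusion (\ref{conj}) holds only in one variable and for
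$\ga=(1,1)$. For every other $\ga$ it fails, even for polynomials of full degree
(Theorem \ref{th2}).

\item Conjecture 2.4 of \cite{LR} is true for $n\le3$ and false for all $n\ge4$. We determine
the sizes of the index sets for which it fails, and classify a family of valid inequalities by
lattice paths (Theorem \ref{th3}).
\end{itemize}

The positive result uses the pinching of roots introduced in \cite{MSS} and simplified in
\cite{LR}. We extract from it a linear statement: the real-rooted polynomials obeying a given
root bound generate a simplicial cone. This statement can be applied to the slices of a stable
polynomial. The variables can then be contracted one at a time, as in the Lee--Yang theory
\cite{BB}.

Section 2 collects the notation and the known facts we use. Section 3 deals with factorized
test polynomials and Section 4 with general ones. Interior roots are treated in Section 5.
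The Conclusion lists remaining questions, and the Appendix contains a continuity lemma.

\section{Stable polynomials and the additive convolution}

\subsubsection*{\underline{The convolution}}

Fix $\ga=(\ga_1,\dots,\ga_m)$ with all $\ga_i\ge1$. Let $\R^\ga[x]$ be the space of real
polynomials of degree at most $\ga_i$ in $x_i$. Each $p\in\R^\ga[x]$ can be written as
$p=P(\p)x^\ga$, where $P(\p)$ has constant coefficients, and we put
\begin{equation}\label{def}
p\bp f=P(\p)f\,,\qquad f\in\R^\ga[x]\,.
\end{equation}
This operation is bilinear, commutative and associative, and it commutes with derivatives and
translations. It agrees with the convolution of \cite{LR} up to a positive factor. We say that
$p$ has {\em full degree} if it contains the monomial $x^\ga$.

In one variable, with $\ga=n$,
\begin{equation}\label{power}
(x+a)^k\bp f=\frac{k!}{n!}\,f^{(n-k)}(x+a)\,.
\end{equation}
Thus $p\bp f$ has degree $\deg p+\deg f-n$, and vanishes if this number is negative.
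Otherwise its leading coefficient is a positive multiple of the product of the leading
coefficients of $p$ and $f$. The roots of a real-rooted $f$ are denoted by
$\la_1(f)\ge\la_2(f)\ge\dots$. Non-zero constants count as real-rooted, with $\la_1=-\infty$.

Let $H(x,y,z)$ have degree at most $n$ in each of the two variables $x,y$, where $z$ is a list
of further variables. We write $T^x_rH$ for the convolution of $H$ with a univariate $r$ in
the variable $x$. The {\em contraction} of $x$ and $y$ is the $\R[z]$-linear map
\begin{equation}\label{contr}
\cC\big(p(x)q(y)\big)=(p\bp q)(x)\,.
\end{equation}
It satisfies $\cC\p_x=\p_x\cC$.

\subsubsection*{\underline{Points above the roots}}

A real polynomial is {\em real stable} if it has no zeros with all variables in the open upper
half-plane. In one variable this means real-rooted. For such $f$ put
\begin{equation}
\Ab(f)=\{a\in\R^m:\ f(a+u)\ne0\ \hbox{ for all }u\in\R^m_{>0}\}\,,\qquad \Ab(0)=\R^m\,.
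\end{equation}
We use the following known facts.
\begin{itemize}
\item[(F1)] The class of polynomials which are real stable or zero is closed under products,
partial derivatives and substitution of a real number for a variable \cite{Wag}.

\item[(F2)] This class is preserved by $\cC$. Indeed,
$\cC\big((x+u)^n(y+v)^n\big)=(x+u+v)^n$ is stable, so the symbol criterion
\cite[Theorem 1.1]{BB} applies; see \cite[Proposition 3.4]{LR}. Hence the class is also
preserved by $T^x_r$ for real-rooted $r$, and by $\bp$.

\item[(F3)] For real stable $f$, the set $\Ab(f)$ is convex and is the closure of a connected
component of $\{f\ne0\}$. One has $0\in\Ab(f)$ if and only if all non-zero coefficients of $f$
have the same sign. The triangle inequality $\Ab(p)+\Ab(q)\subseteq\Ab(p\bp q)$ holds.
See \cite[Propositions 3.2, 3.4 and the proof of the latter]{LR}.

\item[(F4)] (Grace--Walsh--Szeg\H o, see \cite{Wag}.) If a symmetric multiaffine polynomial
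vanishes at a point with all coordinates in a half-plane, then it vanishes at a point
$(\zeta,\dots,\zeta)$ with $\zeta$ in this half-plane.

\item[(F5)] For real-rooted $p,q,f$ of degree $n$, the majorization $\la(q)\prec\la(p)$
implies $\la(q\bp f)\prec\la(p\bp f)$. See \cite{BBmaj} and \cite[Corollary 1.8]{LR}.
\end{itemize}

\section{Root bounds with factorized test polynomials}

For a real-rooted $r$ of degree $n$ introduce the numbers
\begin{equation}
b_u(r)=\la_1\big(r^{(u)}\big)\,,\qquad u=0,\dots,n-1\,.
\end{equation}
They control all the bounds considered in this Section.

\begin{theor}\label{th1}
Let $r=\prod_ir_i(x_i)$, $s=\prod_is_i(x_i)$ and $t=\prod_it_i(x_i)$, where $r_i,s_i,t_i$ are
monic and real-rooted of degree $\ga_i$. The inclusion
\begin{equation}\label{incl}
\Ab(p\bp r)+\Ab(q\bp s)\ \subseteq\ \Ab(p\bp q\bp t)
\end{equation}
holds for all real stable $p,q\in\R^\ga[x]$ if and only if
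\begin{equation}\label{crit}
b_{u+v}(t_i)\le b_u(r_i)+b_v(s_i)
\end{equation}
for all $i$ and all integers $u,v\ge0$ with $u+v\le\ga_i-1$.
\end{theor}

\begin{cor}\label{cor1}
Let $r\in\R^\ga[x]$ be a product of real-rooted univariate polynomials $r_i(x_i)$. Then
(\ref{conj}) holds for all real stable $p,q\in\R^\ga[x]$.
\end{cor}

Two special cases show the scope of these statements.

\begin{example}
For $m=1$, Corollary \ref{cor1} is the inequality (\ref{uni}) of \cite{LR}.
For $r=s=t=x^\ga$, Theorem \ref{th1} is the triangle inequality.
\end{example}

\begin{example}\label{exU}
Let $U=\prod_i(1-\alpha_i\p_i)$ with $\alpha_i\ge0$, and let $r=Ux^\ga$. Iterating
Corollary \ref{cor1}, we get for real stable $p_1,\dots,p_k$
\begin{equation}
\Ab(Up_1)+\dots+\Ab(Up_k)\ \subseteq\
\Ab\big(U(p_1\bp\dots\bp p_k)\big)+(k-1)(\ga_1\alpha_1,\dots,\ga_m\alpha_m)\,.
\end{equation}
For $m=1$ this is the bound of \cite{MSS}.
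\end{example}

\subsubsection*{\underline{Auxiliary Lemmas}}

In the three Lemmas there is one variable, and $r$ is monic and real-rooted of degree $n$.

\begin{lemma}\label{L1}
Let $r$ have simple roots, and let $g$ be monic and real-rooted with $\deg g\le n-1$. For each
$c\in\R$ the polynomial $((x-c)g)\bp r$ has exactly one root in the interval
$(\la_1(g\bp r),\infty)$. This root is a strictly increasing function of $c$.
\end{lemma}

\pf We first check that $q\bp r$ has simple roots for every non-constant real-rooted $q$. Take
$h$ of degree $n-\deg q$ with $q\bp h=1$. The polynomial $r+\ve h$ is real-rooted for all small
real $\ve$, hence so is $q\bp r+\ve$. This is impossible if $q\bp r$ has a multiple root.

Put $G=g\bp r$ and $F=(xg)\bp r$. Then $F-cG$ has simple roots for every real $c$. If $F$ and
$G$ had a common root $x_0$, it would be a simple root of $G$, and $c=F'(x_0)/G'(x_0)$ would
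give a multiple root of $F-cG$. So they have no common root. For the same reason the function
$\omega=F/G$ has no critical points in $(\la_1(G),\infty)$. It tends to $+\infty$ at the right
end of this interval and is unbounded at the left end. Therefore it is an increasing bijection
of the interval onto $\R$.\qed

We call $q\in\R^n[x]$ {\em $r$-admissible} if it is real-rooted or zero and $q\bp r$ has
non-negative coefficients. For real-rooted $q$ this means that its leading coefficient is
positive and $\la_1(q\bp r)\le0$. Derivatives of admissible polynomials are admissible. Put
\begin{equation}\label{basis}
\pi^r_0=1\,,\qquad \pi^r_k=\big(x+b_{n-k}(r)\big)^k\,,\quad k=1,\dots,n\,.
\end{equation}
This is a basis of $\R^n[x]$. By (\ref{power}), for $k\ge1$ the polynomial $\pi^r_k$ is the
only one of the form $(x+a)^k$ whose convolution with $r$ has largest root $0$.

\begin{lemma}\label{L2}
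Every $r$-admissible polynomial has non-negative coordinates in the basis (\ref{basis}).
\end{lemma}

\pf The decomposition (\ref{pinch}) below is the pinch of \cite{MSS,LR}.

\underline{1. The roots of $r$ are simple.} Let $\ell$ be one of the coordinate functionals.
We prove $\ell(q)\ge0$ for monic admissible $q$ by induction on $k=\deg q$. The case $k=0$ is
clear.

Let $k\ge1$ and $\la_1(q\bp r)=-\tau\le0$. Put $q_0(x)=q(x-\tau)$. Then $\la_1(q_0\bp r)=0$
and $q=\sum_j\tau^jq_0^{(j)}/j!$. The terms with $j\ge1$ are admissible of lower degree. So we
may assume that $\la_1(q\bp r)=0$.

Let $\Sigma$ be the set of monic polynomials $f$ of degree $k$ which have all their roots in
$[\la_k(q),\la_1(q)]$ and satisfy
\begin{equation}
\la_1(f\bp r)=0\,,\qquad \ell(f)\le\ell(q)\,.
\end{equation}
This set is compact and contains $q$. Choose $f\in\Sigma$ with the largest sum of roots. If
all roots of $f$ coincide, then $f=\pi^r_k$ and $\ell(q)\ge\ell(f)\ge0$.

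Suppose instead that $f=(x-a)(x-b)g$ with $a>b$. By Lemma \ref{L1}, the continuous function
$\la_1\big(((x-\mu)^2g)\bp r\big)$ of $\mu$ is negative at $\mu=b$ and positive at $\mu=a$.
Fix a zero $\mu\in(b,a)$ of this function and put $\tilde f=(x-\mu)^2g$. Lemma \ref{L1} also
gives
\begin{equation}\label{chain}
0=\la_1(\tilde f\bp r)>\la_1\big(((x-\mu)g)\bp r\big)>\la_1(g\bp r)\,.
\end{equation}
Hence the functional $L(h)=((hg)\bp r)(0)$ satisfies $L(1)>0$ and $L(x-\mu)>0$. It vanishes on
$(x-a)(x-b)$ and on $(x-\mu)^2$. Applying it to the identity
\begin{equation}
(x-a)(x-b)=(x-\mu)^2+\kappa(x-\mu)-(a-\mu)(\mu-b)\,,\qquad \kappa=2\mu-a-b\,,
\end{equation}
we find $\kappa>0$. Therefore, for some real $\rho$,
\begin{equation}\label{pinch}
f=\tilde f+\kappa\,(x-\rho)g\,,\qquad L(x-\rho)=0\,.
\end{equation}
Thus $0$ is a root of $((x-\rho)g)\bp r$. It is the largest one, by (\ref{chain}) and
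Lemma \ref{L1}. So $(x-\rho)g$ is admissible of degree $k-1$, and the induction hypothesis
yields $\ell(\tilde f)\le\ell(f)$. Then $\tilde f\in\Sigma$, while its sum of roots exceeds
that of $f$ by $\kappa$. This is a contradiction.

\underline{2. General $r$.} Approximate $r$ by monic polynomials $r_N$ with simple real roots.
Let $q$ be $r$-admissible and $\delta>0$. For large $N$ the polynomial $q(x+\delta)$ is
$r_N$-admissible. The basis (\ref{basis}) depends continuously on $r$, so it remains to let
$N\to\infty$ and then $\delta\to0$.\qed

The next statement is a degenerate case of (\ref{uni}). We include a direct proof.

\begin{lemma}\label{L3}
The sequence $b_u(r)$ is concave in $u$. In particular,
$b_{u+v}(r)+b_0(r)\le b_u(r)+b_v(r)$ for $u+v\le n-1$.
\end{lemma}

\pf Passing to derivatives, it suffices to prove $b_0+b_2\le2b_1$ for $n\ge3$. Translate so
that $b_1=0$, and put $\delta=b_0\ge0$. Since $b_2\le0$, we may assume $\delta>0$. Then
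$r=(x-\delta)f$, where $f$ has negative roots by Rolle's theorem.

On $(\la_1(f),\infty)$ consider
\begin{equation}
\varphi(x)=\frac{f(x)}{f'(x)}=\Big(\sum_j\frac1{x-\la_j(f)}\Big)^{-1}\,,\qquad
\varphi'=1-\varphi\,\frac{f''}{f'}\,.
\end{equation}
This function is increasing, and it is concave because the harmonic mean is concave. The
equation $r'(0)=0$ reads $\varphi(0)=\delta$. As $\varphi(x)\le x-\la_1(f)$, we get
$\la_1(f)\le-\delta$. For $-\delta<x\le0$ concavity gives
$\delta\le\varphi(x)+\delta\varphi'(x)$, that is, $\delta f''(x)\le f'(x)$. Since $f''(x)>0$,
\begin{equation}
r''(x)=2f'(x)-(\delta-x)f''(x)>2f'(x)-2\delta f''(x)\ge0\,.
\end{equation}
Hence $b_2\le-\delta$.\qed

We now come to the step which allows additional variables. The polynomial $H$ below need not
be a product of a polynomial in $x$ and a polynomial in $y$. This generality is needed because
the first contraction destroys the product form of $p(x)q(y)$.

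\begin{predl}\label{Pr1}
Let $r,s,t$ be monic real-rooted univariate polynomials of degree $n$ such that
$b_{u+v}(t)\le b_u(r)+b_v(s)$ for $u+v\le n-1$. Let $H(x,y,z)$ be real stable or zero, of
degree at most $n$ in $x$ and in $y$. If $T^x_rT^y_sH$ has non-negative coefficients, then so
does $T^x_t\cC H$.
\end{predl}

\pf The polynomials $\p_x^i\p_z^\nu H|_{z=0}$ satisfy the same hypotheses. So it is enough to
treat $H=H(x,y)$ and to prove
\begin{equation}\label{goal}
(T^x_t\cC H)(0)\ge0\,.
\end{equation}
Put $g_j=\pi^s_j\bp t$ for $0\le j\le n$. These polynomials are real-rooted.

\underline{1. The variable $x$.} We claim that
\begin{equation}\label{step1}
(p\bp g_j)(0)\ge0\qquad\hbox{for every $r$-admissible $p$.}
\end{equation}
By Lemma \ref{L2} we may take $p=\pi^r_i$. Put $u=n-i$ and $v=n-j$. The polynomial
$\pi^r_i\bp\pi^s_j\bp t$ is zero for $u+v>n$ and is a positive constant for $u+v=n$. For
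$u+v\le n-1$, formula (\ref{power}) shows that its value at $0$ is a positive multiple of
\begin{equation}
t^{(u+v)}\big(b_u(r)+b_v(s)\big)\,.
\end{equation}
This number is non-negative, since its argument is at least $b_{u+v}(t)$.

\underline{2. The variable $y$.} Expand $T^y_sH=\sum_lp_l(x)y^l$. By (F1) and (F2) each $p_l$
is real-rooted or zero, and by hypothesis $p_l\bp r$ has non-negative coefficients. So all
$p_l$ are $r$-admissible. Now define
\begin{equation}
q_j(y)=(T^x_{g_j}H)(0,y)\,.
\end{equation}
This polynomial is also real-rooted or zero, and
\begin{equation}
(q_j\bp s)(y)=\sum_l(p_l\bp g_j)(0)\,y^l\,.
\end{equation}
The coefficients are non-negative by (\ref{step1}). Thus $q_j$ is $s$-admissible.

\underline{3. Summation.} Write $H=\sum_kH_k(x)\pi^s_k(y)$. Then
$q_j=\sum_k(H_k\bp g_j)(0)\,\pi^s_k$. Lemma \ref{L2}, applied to $q_j$ and $s$, gives
$(H_k\bp g_j)(0)\ge0$ for all $j$ and $k$. Finally,
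\begin{equation}
(T^x_t\cC H)(0)=\sum_{j=0}^n(H_j\bp\pi^s_j\bp t)(0)=\sum_{j=0}^n(H_j\bp g_j)(0)\ge0\,,
\end{equation}
which is (\ref{goal}).\qed

\subsubsection*{\underline{Proof of Theorem \ref{th1}}}

Assume (\ref{incl}) and take the monomials $p=\p_i^ux^\ga$ and $q=\p_i^vx^\ga$. The three sets
in (\ref{incl}) are then translates of $\R^m_{\ge0}$. The $i$-th coordinates of their vertices
are $b_u(r_i)$, $b_v(s_i)$ and $b_{u+v}(t_i)$. This gives (\ref{crit}).

Conversely, assume (\ref{crit}), and let $a\in\Ab(p\bp r)$ and $a'\in\Ab(q\bp s)$. After
translating $p$ and $q$ we have $a=a'=0$. By (F3), after a change of signs $p\bp r$ and
$q\bp s$ have non-negative coefficients.

Take a second set of variables $y_1,\dots,y_m$, and let $\cC_i$ be the contraction of $x_i$
and $y_i$ in degree $\ga_i$. For $0\le k\le m$ put
\begin{equation}
K_k=\prod_{i\le k}\big(T^{x_i}_{t_i}\cC_i\big)\,
\prod_{i>k}\big(T^{x_i}_{r_i}T^{y_i}_{s_i}\big)\ p(x)q(y)\,.
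\end{equation}
Operators with different indices $i$ commute, and
\begin{equation}
K_0=(p\bp r)(x)\,(q\bp s)(y)\,,\qquad K_m=p\bp q\bp t\,.
\end{equation}
For $k\ge1$ let $H$ be given by the same formula as $K_k$ with the factor $i=k$ omitted. It is
real stable or zero by (F2), and
\begin{equation}
K_{k-1}=T^{x_k}_{r_k}T^{y_k}_{s_k}H\,,\qquad K_k=T^{x_k}_{t_k}\cC_kH\,.
\end{equation}
By Proposition \ref{Pr1}, non-negativity of the coefficients passes from $K_{k-1}$ to $K_k$.
It holds for $K_0$, hence for $K_m$. Therefore $0\in\Ab(p\bp q\bp t)$.\qed

\subsubsection*{\underline{Proof of Corollary \ref{cor1}}}

Let $\ga'_i=\deg r_i$, $p=P(\p)x^\ga$ and $q=Q(\p)x^\ga$. We may replace $\ga,p,q$ by
$\ga',P(\p)x^{\ga'},Q(\p)x^{\ga'}$ and drop the variables with $\ga_i'=0$. Indeed, this does
not change the four polynomials in (\ref{conj}), and the new $p,q$ are multiples of
derivatives of the old ones. If one of them vanishes, or if no variables remain, the
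right-hand side of (\ref{conj}) is the whole space.

So let $r_i$ be monic of degree $\ga_i$, and put $d_i=b_0(r_i)$. Take $s=r$ and
$t(x)=r(x-d)$. Then $b_u(t_i)=b_u(r_i)+b_0(r_i)$, and (\ref{crit}) is Lemma \ref{L3}.
Theorem \ref{th1} gives
\begin{equation}
\Ab(p\bp r)+\Ab(q\bp r)\subseteq\Ab(p\bp q\bp r)+d\,,
\end{equation}
and $d\in\Ab(r)$.\qed

\section{General test polynomials}

The factorization of $r$ in Corollary \ref{cor1} cannot be dropped, apart from one small case.

\begin{theor}\label{th2}
The inclusion (\ref{conj}) holds for all real stable $p,q,r\in\R^\ga[x_1,\dots,x_m]$ if and
only if $m=1$ or $\ga=(1,1)$. For every other $\ga$ it fails for some real stable $p,q,r$ of
full degree.
\end{theor}

The failure is easiest to see when the degrees are allowed to drop.

\begin{example}
Let $\ga=(2,2)$, $p=2xy^2$, $q=2x^2y$ and $r=xy(x+y-1)$. Convolutions with $p$ and $q$ are
$\p_x$ and $\p_y$, so
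\begin{equation}
p\bp r=y(2x+y-1)\,,\qquad q\bp r=x(x+2y-1)\,,\qquad p\bp q\bp r=2x+2y-1\,.
\end{equation}
The left-hand side of (\ref{conj}) contains $(\frac12,0)+(0,\frac12)$. Every point of the
right-hand side satisfies $x+y\ge\frac12+1$.
\end{example}

\subsubsection*{\underline{Auxiliary Lemma}}

For $w\in\R^m_{\ge0}$ put $h_w(f)=\inf\{w\cdot a:\ a\in\Ab(f)\}$. The inclusion (\ref{conj})
implies
\begin{equation}\label{supp}
h_w(p\bp q\bp r)+h_w(r)\le h_w(p\bp r)+h_w(q\bp r)\,.
\end{equation}
We violate (\ref{supp}) within the family
\begin{equation}
f_{a,c}=(x^2-c^2)y-ax-1\,,\qquad a,c\ge1\,,
\end{equation}
and within its polarization
\begin{equation}
\tilde f_{a,c}=(x_1x_2-c^2)y-\frac a2(x_1+x_2)-1\,.
\end{equation}

\begin{lemma}\label{L4}
The polynomials $f_{a,c}$ and $\tilde f_{a,c}$ are real stable. Let $\ve>0$,
$w=(1,\ve^2)$, $\tilde w=(\frac12,\frac12,\ve^2)$ and $\nu_\pm=\frac12(a\pm c^{-1})$. Then
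$h_{\tilde w}(\tilde f_{a,c})=h_w(f_{a,c})$ and
\begin{equation}\label{hb}
c+2\ve\sqrt{\nu_+}\ \le\ h_w(f_{a,c})\ \le\ c+2\ve\sqrt{\nu_+}+\frac{\ve^2\nu_-}{2c}\,.
\end{equation}
\end{lemma}

\pf We have $\nu_+>0$, $\nu_-\ge0$ and
\begin{equation}
f_{a,c}=(x^2-c^2)\big(y-Y(x)\big)\,,\qquad Y(x)=\frac{\nu_+}{x-c}+\frac{\nu_-}{x+c}\,.
\end{equation}
The function $Y$ maps the upper half-plane to the lower one, so $f_{a,c}$ is stable. By (F4),
so is $\tilde f_{a,c}$. On $(c,\infty)$ the function $Y$ decreases from $+\infty$ to $0$. Hence
$\Ab(f_{a,c})=\{x>c,\ y\ge Y(x)\}$ and
\begin{equation}
h_w(f_{a,c})=\min_{\xi>0}\Big(c+\xi+\frac{\ve^2\nu_+}{\xi}+\frac{\ve^2\nu_-}{\xi+2c}\Big)\,.
\end{equation}
The last term lies between $0$ and $\ve^2\nu_-/(2c)$, which proves (\ref{hb}).

The set $\Ab(\tilde f_{a,c})$ is convex and symmetric in $x_1,x_2$. So
$h_{\tilde w}(\tilde f_{a,c})$ can be computed on the plane $x_1=x_2$. Clearly
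$(\xi,\xi,\eta)\in\Ab(\tilde f_{a,c})$ implies $(\xi,\eta)\in\Ab(f_{a,c})$. Conversely, let
$(\xi,\eta)\in\Ab(f_{a,c})$ and $y>\eta$. The real-rooted polynomial $f_{a,c}(\cdot,y)$ has no
zeros with ${\rm Re}\,x>\xi$. By (F4), $\tilde f_{a,c}(x_1,x_2,y)\neq0$ for $x_1,x_2>\xi$.
Thus the two infima are equal.\qed

\subsubsection*{\underline{Proof of Theorem \ref{th2}}}

The case $m=1$ is contained in Corollary \ref{cor1}. Up to a permutation of the variables,
three cases remain.

\underline{1. The case $\ga=(1,1)$.} If $p\bp q\bp r$ is constant, the right-hand side of
(\ref{conj}) is $\R^2$. Otherwise the total degrees satisfy
\begin{equation}
1\le\deg(p\bp q\bp r)\le\deg p+\deg q+\deg r-4\,.
\end{equation}
So at most one of $p,q,r$ is linear, and the others are quadratic. A translation of any of
them shifts both sides of (\ref{conj}) by the same vector. After translating and multiplying by
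constants, each quadratic one has the form $xy-\kappa$, and stability forces $\kappa\ge0$.

Convolution with $xy-\kappa$ is the operator $1-\kappa\p_x\p_y$. It adds $\kappa$ to the
parameter of a quadratic polynomial and fixes the linear ones. Moreover,
\begin{equation}
\Ab(xy-\kappa)=\sqrt\kappa\,\Omega+\R^2_{\ge0}\,,\qquad\Omega=\{x>0,\ xy\ge1\}\,.
\end{equation}
The set $\Omega$ is convex, and $\Ab(xy-\kappa)$ shrinks as $\kappa$ grows. If all three
polynomials are quadratic, (\ref{conj}) therefore follows from the concavity of the square root:
\begin{equation}
\sqrt{\kappa_p+\kappa_q+\kappa_r}+\sqrt{\kappa_r}\le
\sqrt{\kappa_p+\kappa_r}+\sqrt{\kappa_q+\kappa_r}\,.
\end{equation}
If $r$ is linear, all four polynomials in (\ref{conj}) equal $r$. If $p$ is linear, then
$p\bp r=p\bp q\bp r=p$ and $\Ab(q\bp r)\subseteq\Ab(r)$. The case of linear $q$ is symmetric.

\underline{2. The case $m\ge2$, $\ga_1\ge2$.} Write $x,y$ for the first two variables. Let $p$
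and $q$ correspond, as in (\ref{def}), to the operators
\begin{equation}
P=1-\tfrac32\,\p_x^2\,,\qquad Q=1-3\,\p_x\p_y\,.
\end{equation}
Up to monomial factors, $p$ and $q$ equal $x^2-\frac32\ga_1(\ga_1-1)$ and $xy-3\ga_1\ga_2$.
So they are real stable and of full degree. For $r=f_{1,1}$ we find
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|c|}
\hline
 & r & p\bp r & q\bp r & p\bp q\bp r\\
\hline
\hbox{polynomial} & f_{1,1} & f_{1,2} & f_{7,1} & f_{7,2}\\
\hline
(\nu_+,\nu_-) & (1,\,0) & (3/4,\,1/4) & (4,\,3) & (15/4,\,13/4)\\
\hline
\end{array}
\end{equation}
Take $w=(1,\ve^2,0,\dots,0)$. By (\ref{hb}),
\begin{equation}\label{viol}
\begin{array}{l}
h_w(p\bp q\bp r)+h_w(r)\ \ge\ 3+\ve\big(\sqrt{15}+2\big)\,,\\[2mm]
h_w(p\bp r)+h_w(q\bp r)\ \le\ 3+\ve\big(\sqrt3+4\big)+\frac{25}{16}\,\ve^2\,.
\end{array}
\end{equation}
Since $\sqrt{15}-\sqrt3-2>0.14>\frac{25}{192}$, the inequality (\ref{supp}) fails for
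$\ve=\frac1{12}$.

To obtain a test polynomial of full degree, put
\begin{equation}
r_N=f_{1,1}\cdot\Big(1+\frac xN\Big)^{\ga_1-2}\Big(1+\frac yN\Big)^{\ga_2-1}\,,\qquad N\ge1\,.
\end{equation}
In the variables $x,y$ we have $\Ab(r_N)=\Ab(f_{1,1})$. By the triangle inequality, each of
the sequences $r_N$, $Pr_N$, $Qr_N$, $PQr_N$ has a point lying above the roots of all its
members. Their limits are the polynomials in (\ref{table}). By Lemma \ref{L5} of the Appendix,
(\ref{supp}) still fails for large $N$. Multiplying $r_N$ by $\prod_{i\ge3}x_i^{\ga_i}$ gives
a polynomial of full degree and does not change the four values of $h_w$.

\underline{3. The case $m\ge3$, $\ga=(1,\dots,1)$.} Write $y=x_3$ and take
\begin{equation}
p=(x_1x_2-3)y\,,\qquad q=x_1x_2y-3(x_1+x_2)\,,\qquad r=\tilde f_{1,1}\,,
\end{equation}
each multiplied by $x_4\cdots x_m$. They have full degree. The polynomial $q$ is stable,
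because $y-3/x_1-3/x_2$ lies in the upper half-plane whenever $x_1,x_2,y$ do. Convolutions with
$p$ and $q$ are the operators $1-3\p_1\p_2$ and $1-3(\p_1+\p_2)\p_y$. They produce the table
(\ref{table}) with $\tilde f$ in place of $f$. By Lemma \ref{L4} the estimates (\ref{viol})
hold for the weight $(\frac12,\frac12,\ve^2,0,\dots,0)$, and (\ref{supp}) fails again.\qed

\section{Interior roots: valid tuples versus Horn triples}

In this Section all polynomials are monic, real-rooted, univariate and of degree $n$. For
$I\subseteq[n]=\{1,\dots,n\}$ write $\la_I=\sum_{i\in I}\la_i$, and let $\bar f$ be the mean of
the roots of $f$. Following \cite{LR}, we call $(I,J,K)$ a {\em Horn triple} if
$\la_I(X+Y)\le\la_J(X)+\la_K(Y)$ for all Hermitian $n\times n$ matrices $X,Y$. We call
$(I,L,J,K)$ a {\em valid $4$-tuple} if
\begin{equation}\label{valid}
\la_I(p\bp q\bp r)+\la_L(r)\le\la_J(p\bp r)+\la_K(q\bp r)
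\end{equation}
for all $p,q,r$. Translating $p$, $q$ and $r$ separately shows that the four sets of a valid
tuple have a common size $k$. Conjecture 2.4 of \cite{LR} asserts that $(I,J,K)$ is then a
Horn triple. For $k=0$ and $k=n$ this is trivial.

\begin{theor}\label{th3}
Let $1\le k\le n-1$, $I_0=\{n-k+1,\dots,n\}$, and let $J\subseteq[n]$ have size $k$.
\begin{enumerate}
\item[(a)] The tuple $(I_0,I_0,J,I_0)$ is valid if and only if
\begin{equation}\label{dyck}
|J\cap[l]|\ge\frac{kl}{n}\,,\qquad l=1,\dots,n-1\,.
\end{equation}
\item[(b)] The triple $(I_0,J,I_0)$ is a Horn triple if and only if $J=[k]$.
\item[(c)] A valid tuple of size $k$ for which $(I,J,K)$ is not a Horn triple exists if and
only if $2\le k\le n-2$.
\end{enumerate}
\end{theor}

Condition (\ref{dyck}) says that the lattice path of $J$ stays weakly above the diagonal.
Every $k$-subset has a cyclic shift with this property, obtained by starting at a lowest point
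of the path. So there are at least $\frac1n\binom nk$ valid tuples in (a), and only one of them
comes from a Horn triple.

\begin{example}
The smallest counterexample has $n=4$:
\begin{equation}
\la_{\{3,4\}}(p\bp q\bp r)+\la_{\{3,4\}}(r)\le\la_{\{1,3\}}(p\bp r)+\la_{\{3,4\}}(q\bp r)\,.
\end{equation}
The corresponding matrix inequality fails for $X={\rm diag}(1,1,0,0)$ and $Y=1-X$.
\end{example}

\subsubsection*{\underline{Proof of Theorem \ref{th3}}}

\underline{(a)} Summation by parts gives
\begin{equation}
\la_J(f)-k\bar f=\sum_{l=1}^{n-1}\Big(|J\cap[l]|-\frac{kl}n\Big)
\big(\la_l(f)-\la_{l+1}(f)\big)\,.
\end{equation}
So (\ref{dyck}) is equivalent to the inequality $\la_J(f)\ge k\bar f$ for all $f$.

Assume (\ref{dyck}). The roots of $p$ majorize those of $(x-\bar p)^n$. By (F5) this gives the
first of the three inequalities
\begin{equation}
\la_{I_0}(p\bp q\bp r)\le\la_{I_0}(q\bp r)+k\bar p\,,\qquad
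\la_{I_0}(r)\le k\bar r\,,\qquad k(\bar p+\bar r)\le\la_J(p\bp r)\,.
\end{equation}
The second is obvious, and the third holds because means add under $\bp$. Their sum is
(\ref{valid}).

Conversely, apply (\ref{valid}) to $r=x^n$ and $q=x^k(x-N)^{n-k}$ with $N>0$. It reads
$\la_{I_0}(p\bp q)\le\la_J(p)$. As $N\to\infty$, the polynomial $(-N)^{k-n}\,p\bp q$ tends to
$\frac{k!}{n!}p^{(n-k)}$, whose $k$ roots have sum $k\bar p$. All roots of $p\bp q$ are at
least $\la_n(p)$, by the triangle inequality applied after $x\to-x$. So the other $n-k$ roots
tend to $+\infty$, and we obtain $k\bar p\le\la_J(p)$ for all $p$.

\underline{(b)} The sum of the $k$ smallest eigenvalues of a Hermitian matrix is the minimum of
its trace over $k$-dimensional subspaces, and the sum of the $k$ largest is the maximum.
Evaluating the trace of $X+Y$ on a minimizing subspace for $Y$ shows that $(I_0,[k],I_0)$ is a
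Horn triple. If $J\ne[k]$, let $X$ be an orthogonal projection of rank $k$ and $Y=1-X$. Then
$\la_{I_0}(X+Y)=k$, while $\la_J(X)\le k-1$ and $\la_{I_0}(Y)=0$.

\underline{(c)} Let $2\le k\le n-2$ and $J=\{1,\dots,k-1,k+1\}$. The only non-trivial condition
in (\ref{dyck}) is $n(k-1)\ge k^2$. It holds since $(k+2)(k-1)=k^2+k-2\ge k^2$. Parts (a) and
(b) now give the required tuple.

Let $k=1$ and let $(\{i\},L,\{j\},\{j'\})$ be valid. Taking $r=x^n$ we get
\begin{equation}\label{weyl}
\la_i(p\bp q)\le\la_j(p)+\la_{j'}(q)\qquad\hbox{for all }p,q\,.
\end{equation}
Suppose that $i\le j+j'-2$. Choose $p=(x-1)^{j-1}x^{n-j+1}$ and $q=(x-1)^{j'-1}x^{n-j'+1}$, so
that the right-hand side of (\ref{weyl}) is $0$. The elementary symmetric functions of the
roots satisfy
\begin{equation}
e_l(p\bp q)=\sum_{u+v=l}\frac{(n-u)!\,(n-v)!}{n!\,(n-l)!}\,e_u(p)\,e_v(q)\,.
\end{equation}
They are all non-negative, and $e_i(p\bp q)>0$. Hence $p\bp q$ has no negative roots and at
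least $i$ non-zero ones. This contradicts (\ref{weyl}). So $i\ge j+j'-1$, and
$(\{i\},\{j\},\{j'\})$ is a Horn triple by Weyl's inequality.

Finally, let $k=n-1$ and again put $r=x^n$. Subtracting the inequality from the identity for
the sums of all roots and changing the signs of the roots, we arrive at an inequality of the
form (\ref{weyl}). As we have just seen, it holds for Hermitian matrices. Reversing these two
steps for matrices shows that $(I,J,K)$ is a Horn triple.\qed

\section{Conclusion}

We have determined all multidegrees for which the multivariate conjecture of Leake and Ryder
holds, and all degrees and sizes for which their conjecture on valid $4$-tuples holds. In
several variables the obstruction comes only from the test polynomial. Once it is factorized,
the submodularity bound is true for arbitrary stable $p$ and $q$, and Theorem \ref{th1}
describes every bound of this type.

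It would be interesting to characterize the non-factorized $r$ for which (\ref{conj}) holds for
all $p,q$. One may also ask whether (\ref{conj}) becomes true for every $r$ of full degree when
$\Ab(r)$ is replaced by the smallest translate of $\R^m_{\ge0}$ containing it. Conjecture 2.3
of \cite{LR}, which goes in the opposite direction from Horn triples to valid tuples, is not
decided by our results.

\section*{Appendix A: continuity of the support function}
\addcontentsline{toc}{section}{Appendix A: continuity of the support function}
\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{lemma}\label{L5}
Let $f_N\to f$ be real stable polynomials of bounded degree in two variables. Suppose that the
sets $\Ab(f_N)$ have a common point $a^0$ and that $\Ab(f)\subseteq\R^2_{\ge0}$. Then
$h_w(f_N)\to h_w(f)$ for every $w\in\R^2_{>0}$.
\end{lemma}

\pf Normalize $w_1+w_2=1$ and put $\one=(1,1)$. Let $g$ be real stable and non-constant. For
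$a\in\R^2$ the polynomial $\tau\mapsto g(a+\tau\one)$ is real-rooted. It is non-constant, since
by (F3) the coefficients of top total degree in $g$ have one sign. Let $\rho_g(a)$ be its
largest root.

The ray $\{a+\tau\one:\ \tau>\rho_g(a)\}$ avoids the zeros of $g$ and lies in $\Ab(g)$ for
large $\tau$. By (F3) the whole closed ray lies in $\Ab(g)$. Thus $a+\tau\one\in\Ab(g)$ if and
only if $\tau\ge\rho_g(a)$. It follows that $\rho_g$ is convex and
\begin{equation}
h_w(g)=\inf\{\rho_g(a):\ w\cdot a=0\}\,.
\end{equation}
The polynomial $f$ is non-constant, and so is $f_N$ for large $N$. We have
$\rho_{f_N}(a)\le\max_i(a^0_i-a_i)$. So roots of $f_N(a+\tau\one)$ can escape only to
$-\infty$, and Hurwitz's theorem gives $\rho_{f_N}(a)\to\rho_f(a)$. On the line $w\cdot a=0$
the function $\rho_f(a)\ge\max(-a_1,-a_2)$ tends to $+\infty$ in both directions. For convex
functions on a line, pointwise convergence to such a limit implies convergence of the
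infima.\qed

\begin{small}
\begin{thebibliography}{99}

\bibitem{BB} J. Borcea, P. Br\"and\'en, {\em The Lee--Yang and P\'olya--Schur programs. I.
Linear operators preserving stability}, Invent. Math. 177 (2009) 541--569; arXiv:0809.0401.

\bibitem{BBmaj} J. Borcea, P. Br\"and\'en, {\em Hyperbolicity preservers and majorization},
C. R. Math. Acad. Sci. Paris 348 (2010) 843--846.

\bibitem{GSS} J. Garza-Vargas, N. Srivastava, Z. Stier, {\em Finite free information
inequalities}, arXiv:2602.15822.

\bibitem{Gur} L. Gurvits, {\em Combinatorics hidden in hyperbolic polynomials and related
topics}, arXiv preprint (2004).

\bibitem{HV} J.W. Helton, V. Vinnikov, {\em Linear matrix inequality representation of sets},
Comm. Pure Appl. Math. 60 (2007) 654--674.

\bibitem{KSY} D. Kunisky, D.A. Spielman, X. Yu, {\em Inequalities for rank-two permanents and
finite free convolutions}, arXiv:2608.28520.

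\bibitem{LR} J. Leake, N. Ryder, {\em On the further structure of the finite free
convolutions}, arXiv:1811.06382.

\bibitem{MSS} A.W. Marcus, D.A. Spielman, N. Srivastava, {\em Finite free convolutions of
polynomials}, Probab. Theory Related Fields 182 (2022) 807--848; arXiv:1504.00350.

\bibitem{MSS2} A.W. Marcus, D.A. Spielman, N. Srivastava, {\em Interlacing families II: Mixed
characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. 182 (2015) 327--350.

\bibitem{MSS4} A.W. Marcus, D.A. Spielman, N. Srivastava, {\em Interlacing families IV:
Bipartite Ramanujan graphs of all sizes}, SIAM J. Comput. 47 (2018) 2488--2509.

\bibitem{Wag} D.G. Wagner, {\em Multivariate stable polynomials: theory and applications},
Bull. Amer. Math. Soc. 48 (2011) 53--84; arXiv:0911.3569.

\bibitem{Walsh} J.L. Walsh, {\em On the location of the roots of certain types of polynomials},
Trans. Amer. Math. Soc. 24 (1922) 163--180.

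\end{thebibliography}
\end{small}

\end{document}
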